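# A short Lagrangian proof of the existence of time-periodic vortex patches near translating dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzoi, Hmidi and Montalto constructed time-periodic vortex patches near a translating symmetric dipole of the planar Euler equations. We give a short, self-contained proof of their theorem. We solve for the motion of the boundary particles rather than for the shape of the boundary. The linearized equation is then triangular and its transport part has constant coefficients, so the ordinary Newton method in analytic norms applies. The proof also gives analytic solutions, a uniform bound on the remainder, and an exceptional set of measure $O(\varepsilon^{1/3})$.

## 1. Results

Identify $\mathbb R^2$ with $\mathbb C$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider vorticities $\mathbf 1_{D(t)}-\mathbf 1_{-\overline{D(t)}}$, where
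$$D(t)=\tfrac1{2\alpha}+iY(t)+O(t),\qquad -\dot Y=c=\tfrac\alpha2+U(t).$$
The domain $O(t)$ has area $\pi$ and boundary $\Gamma=\sqrt{1+2r(t,\theta)}\,e^{i\theta}$. In the moving frame the velocity is $i\nabla(\psi_O+c\operatorname{Re}\zeta)$, with
$$\psi_O(\zeta)=\frac1{2\pi}\int_O G(\zeta,\xi)\,dA(\xi),\qquad G(\zeta,\xi)=\log|\zeta-\xi|-\log|1+\alpha(\zeta+\bar\xi)|.$$
The Euler equations say that the boundary moves with this velocity:
$$\partial_t r+\partial_\theta\big[\psi_O(\Gamma)+c\operatorname{Re}\Gamma\big]=0.\tag{1}$$
This is the equation solved in [FHM].

Let $H^s_\circ$ be the space of real $h\in H^s(\mathbb T^2)$ with $\int h\,d\theta=\int h\sin\theta\,d\theta=0$ for every $\varphi$. "Even" and "odd" refer to changing the signs of all angles at once.

**Theorem A.** Let $\rho>0$. For small $|\alpha|$, equation (1) has a steady solution $(r_\alpha,U_\alpha)$, with $r_\alpha=\sum_{j\ge2}r_j\cos j\theta$. It is analytic in $\alpha$ for the norm $\sum e^{\rho j}|r_j|$, and
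$$r_\alpha=-\alpha^2\cos2\theta+\tfrac12\alpha^3\cos3\theta+\tfrac23\alpha^4\cos4\theta+O(\alpha^5),\qquad U_\alpha=O(\alpha^5).$$

**Theorem B.** There are $\alpha_0>0$ and a smooth family $(M_\alpha)_{0\le\alpha\le\alpha_0}$ of time-independent, parity-preserving operators, bounded and invertible on every $H^s_\circ$ ($s\ge0$), with $M_0=I$ and the following property.

Let $0<\alpha_1<\alpha_2<\alpha_0$ and let $J\ge2$ be an integer. For every small $\varepsilon>0$ there is a compact nowhere dense set $C_\varepsilon\subset[\alpha_1,\alpha_2]$ with
$$|C_\varepsilon|\ge\alpha_2-\alpha_1-C\varepsilon^{1/3},$$
such that for each $\alpha\in C_\varepsilon$ equation (1) has a solution
$$r=r_\alpha+\varepsilon M_\alpha[\cos(J\,\cdot\,-\omega t)]+\varepsilon^2P(\omega t,\theta),\qquad U=U_\alpha+\varepsilon W(\omega t).$$
Here $P\in H^s_\circ$ and $W\in H^s(\mathbb T)$ for all $s$, both are even, and
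$$\omega=\Omega_J(\alpha)+O(\varepsilon),\qquad \Omega_J=\big(\tfrac12-\alpha^4+O(\alpha^5)\big)J-\tfrac12+\tfrac32\delta_{J2}\,\alpha^4+O(\alpha^5).$$
The functions $P$ and $W$ are holomorphic and bounded in a complex strip, uniformly in $\varepsilon$ and $\alpha\in C_\varepsilon$.

These statements contain Theorems 1.1 and 1.2 of [FHM], with two corrections to the way they are printed there.

- The Kronecker term $\frac32\delta_{J2}\alpha^4$ is missing from their Theorem 1.2, but appears in their Corollary 6.1 and Section 10.
- Their introduction gives different constants for the distance and the point-vortex speed. The values $1/\alpha$ and $\alpha/2$ used here are those that correspond to (1).

### Previous work

Steady pairs of patches were constructed with the implicit function theorem by Hmidi and Mateu [HM]. Small-divisor constructions of non-rigid patches include those of Berti, Hassainia and Masmoudi [BHM] and of Hassainia, Hmidi and Masmoudi [HHM]. See the survey [G].

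The only earlier proof of the existence statement in Theorem B that I know of is [FHM]. It gives Sobolev solutions and an exceptional set of measure $O(\varepsilon^{\mathsf c/4})$ for a small $\mathsf c\in(0,1)$. It expands a conjugated linearized operator to fourth order, performs a Lyapunov–Schmidt reduction with action-angle variables, and runs a Nash–Moser scheme with five parameter derivatives. Each step of that scheme invokes a separate KAM theorem to straighten a transport operator. The measure estimate uses Rüssmann's lemma.

### What is new

The main new point is Lemma 2. In Lagrangian variables, the linearized contour dynamics equation is triangular and already straightened, up to a term proportional to the error. This removes the inner KAM scheme and all changes of variables from the iteration. We also need no Lyapunov–Schmidt reduction, smoothing operators or parameter derivatives along the iteration. The analyticity of the periodic solutions, the uniform bound on $P$ and the exponent $1/3$ strengthen the statement of [FHM].

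We use no result of [FHM] and no KAM or Nash–Moser theorem. The tools are Green's formula, Cauchy estimates, the contraction principle and the ordinary implicit function theorem.

Several ideas are borrowed.

- Lemma 2 is an analogue for patches of the automatic reducibility of invariant tori in [LGJV].
- Newton's method with an approximate inverse is in [Z].
- Counterterms go back to Moser [M] and Herman. See [F] for these and for the use of interpolation to compare solutions.
- That divisors which lose only space derivatives can be handled by a Neumann series is used in [HHM] and [FHM].

## 2. The Lagrangian equation

Write $a\wedge b=\operatorname{Im}(\bar ab)$ and $e_j=e^{ijx}$. The mean over all angles is $\langle\cdot\rangle$, and the mean in $y$ is $\langle\cdot\rangle_y$. For functions on $\mathbb T^d$, let $\mathcal A_{\sigma,k}$ be the Banach algebra with norm
$$\|f\|_{\sigma,k}=\sum_{n\in\mathbb Z^d}(1+|n|)^ke^{\sigma|n|}|f_n|,\qquad |n|=\textstyle\sum|n_i|.$$
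The norm of a tuple is the sum of the norms of its entries. For $0<\delta\le\min(1,\sigma)$,
$$\|f\|_{\sigma-\delta,k+l}\le C_l\,\delta^{-l}\|f\|_{\sigma,k},\qquad \|f\|_{2\sigma,k}^2\le\|f\|_{\sigma,k}\|f\|_{3\sigma,k}.\tag{2}$$
The second inequality is Cauchy–Schwarz.

Let $x\mapsto z(\varphi,x)$, close to $e^{ix}$, parametrize the boundary of a domain $O(\varphi)$. We often suppress $\varphi$. By Green's formula, $V(z):=i\nabla\psi_O(z)$ is
$$V(z)=\big\langle-\log|z(x)-z(y)|\,z_y+\log|1+\alpha(z(x)+\bar z(y))|\,\bar z_y\big\rangle_y .$$
Define
$$\mathcal G_zb=\langle G(z(x),z(y))\,b(y)\rangle_y,\qquad Qz=\frac{z(x)-z(y)}{e^{ix}-e^{iy}}.$$
Then $G(z(x),z(y))=\log|e^{ix}-e^{iy}|+R_z$, where
$$R_z=\operatorname{Re}\log Qz-\operatorname{Re}\log\big(1+\alpha(z(x)+\bar z(y))\big).\tag{3}$$
Recall that $\langle\log|e^{ix}-e^{iy}|\,e^{ijy}\rangle_y$ equals $-e_j/(2|j|)$ for $j\neq0$, and $0$ for $j=0$.

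**Lemma 1.** For bounded $\sigma\ge0$ and $0\le k\le3$, the maps $(\alpha,z)\mapsto R_z,\,V(z)\in\mathcal A_{\sigma,k}$ are real-analytic on a ball about $(0,e_1)$ in $\mathbb R\times\mathcal A_{\sigma,k+1}$. The radius and the bounds are uniform in $\sigma$.

*Proof.* Up to sign, $Qe_j$ is a sum of $|j|$ exponentials $e^{i(ax+by)}$ with $ab\ge0$ and $|a|+|b|\le|j|+1$. So $Q$ is bounded from $\mathcal A_{\sigma,k+1}$ to $\mathcal A_{\sigma,k}$. Since $Qe_1=1$, both logarithms in (3) are convergent power series in a Banach algebra. Averaging in $y$, with or without the factor $\log|e^{ix}-e^{iy}|$, has norm at most $1$. ∎

We look for boundary particles that move as $t\mapsto z(\omega t,x+mt)$, in a frame of constant speed $c$. We temporarily add an external stream function $\lambda H(\varphi,\zeta)$, where $\lambda\in\mathbb R$ and $H$ is a smooth real function of $\varphi$ and $\arg\zeta$. With
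$$D=\omega\partial_\varphi+m\partial_x,\qquad \Psi=\psi_O+c\operatorname{Re}\zeta+\lambda H,$$
the equation is
$$F(z,c,\lambda):=Dz-X=0,\qquad X:=i\nabla\Psi(z)=V(z)+ic+i\lambda\nabla H(z).\tag{4}$$

Let $\mathbf n=-iz_x/|z_x|^2$, so that $\mathbf n\wedge z_x=1$. Every vector $f$ decomposes as
$$f=(\mathbf n\wedge f)\,z_x+(f\wedge z_x)\,\mathbf n .$$
Hats denote variations. Write $\hat z=az_x+b\mathbf n$ and $w=(b,\hat c,\hat\lambda)$.

**Lemma 2.** At any $(z,c,\lambda)$,
$$F'[\hat z,\hat c,\hat\lambda]=(Da+Tw)\,z_x+(Lw)\,\mathbf n+\big\{aF_x+b\,(F_x\wedge\mathbf n)\,\mathbf n\big\},\tag{5}$$
where $Tw=\mathbf n\wedge F'[b\mathbf n,\hat c,\hat\lambda]$ and
$$Lw=Db+\partial_x\big(\mathcal G_zb+\hat c\operatorname{Re}z+\hat\lambda H(z)\big).$$

*Proof.* The variation $az_x$ only reparametrizes the curve. It therefore gives $\hat X=aX_x$ and $\hat F=(Da)z_x+aF_x$.

For a general variation, the area swept by the element $dx$ is $(\hat z\wedge z_x)\,dx=b\,dx$. The variation of $\Psi$ at a fixed point of the boundary is thus
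$$\hat\Psi=\mathcal G_zb+\hat c\operatorname{Re}z+\hat\lambda H(z).$$
Single layer potentials are continuous, so $\Psi$ is $C^1$ jointly in $\zeta$ and in the deformation parameter. By the chain rule, the variation of $\Psi(z)$ is $\hat\Psi-X\wedge\hat z$. Varying the identity $X\wedge z_x=-\partial_x[\Psi(z)]$ gives
$$\hat X\wedge z_x=X_x\wedge\hat z-\partial_x\hat\Psi .$$
Also $D\hat z\wedge z_x=Db+Dz_x\wedge\hat z$. Subtracting,
$$\hat F\wedge z_x=Lw+F_x\wedge\hat z .$$
For $\hat z=b\mathbf n$ this is the normal component in (5). The tangential component is the definition of $T$. ∎

By Lemma 1, $T:\mathcal A_{\sigma,1}\to\mathcal A_{\sigma,0}$ loses only one derivative when $H$ is analytic. We never need its explicit form.

**Normalizations.** For a real function $h$ of $\varphi$ and $\arg\zeta$, put
$$N_h(z)=\Big\langle\frac1{2\pi}\int_{O(\varphi)}h\,dA\Big\rangle=\tfrac12\langle h(z)\,z\wedge z_x\rangle .$$
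Its variation is $\langle h(z)\,b\rangle$, which does not involve $a$.

**Symmetry.** Call $z$ *symmetric* if $z(-\varphi,-x)=\overline{z(\varphi,x)}$. We always take $z$ and $\hat z$ symmetric, and $H(-\varphi,\bar\zeta)=H(\varphi,\zeta)$. Then $iF$ is symmetric, and we restrict the target space of $F$ accordingly. Thus $a$ is odd and $b$ is even. A right-hand side has an even tangential component and an odd normal component.

## 3. The steady dipole and its frequencies

### 3.1. Existence

Take $z$ independent of $\varphi$ and $\lambda=0$. We solve
$$F=0,\qquad N_1=\tfrac12,\qquad N_{\cos\arg\zeta}=0$$
for $(z,c,m)$, with $z\in\mathcal A_{\rho+3,1}$. At $\alpha=0$ a solution is $(e_1,0,\frac12)$. By Lemma 2, the derivative there is
$$(a,b,\hat c,\hat m)\mapsto\big(\tfrac12a_x+Tw+\hat m,\ Lw,\ \langle b\rangle,\ \langle b\cos x\rangle\big).$$
If $b=\sum_{j\ge0}\beta_j\cos jx$, then
$$Lw=-\hat c\sin x-\sum_{j\ge2}\tfrac{j-1}2\beta_j\sin jx .\tag{6}$$
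The last three components determine $(b,\hat c)$, and the first then determines $(\hat m,a)$. So the derivative is an isomorphism. The implicit function theorem gives an analytic branch $(z_\alpha,c_\alpha,m(\alpha))$.

For the ellipse $z=e_1+qe_{-1}$ we have $Qz=1-qe^{-i(x+y)}$. Expanding the logarithm gives
$$V(z)=\tfrac i2(1-q^2)e_1\qquad\text{when }\alpha=0.\tag{7}$$
For the unit disc, the second term of $G$ contributes $-\frac12\log|1+\alpha\zeta|$ to $\psi_O$, by the mean value property. It therefore contributes $-\frac i2\alpha+\frac i2\alpha^2\bar\zeta+O(\alpha^3)$ to the velocity. It follows that $(e_1-\alpha^2e_{-1},\frac\alpha2,\frac12)$ solves the system up to $O(\alpha^3)$. Hence
$$z_\alpha=e_1-\alpha^2e_{-1}+O(\alpha^3),\qquad U_\alpha:=c_\alpha-\tfrac\alpha2=O(\alpha^3).\tag{8}$$

Write $z_\alpha=\sum z_je_j$, with $z_j$ real. The area condition is $\sum jz_j^2=1$. The circulation of $X=m\,\partial_xz_\alpha$ equals the area $\pi$, so $2m\sum j^2z_j^2=1$. Therefore
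$$\frac1{2m}=1+\sum j(j-1)z_j^2=1+2\alpha^4+O(\alpha^5),\qquad m=\tfrac12-\alpha^4+O(\alpha^5).\tag{9}$$

### 3.2. Proof of Theorem A

The map $\Theta_\alpha(x)=\arg z_\alpha(x)=x+O(\alpha^2)$ has a holomorphic inverse on $|\operatorname{Im}\theta|<\rho+2$, by contraction. So
$$r_\alpha=\tfrac12(|z_\alpha|^2-1)\circ\Theta_\alpha^{-1}=-\alpha^2\cos2\theta+O(\alpha^3)$$
has the stated analyticity. It is even, and the normalizations remove its modes $0$ and $1$. It remains to compute two more terms. We work modulo constants.

Let $\Sigma(r)$ be $\psi_O(\Gamma)$ for $\alpha=0$. It is analytic in $r$, because $\partial_\theta\Sigma=-V(\Gamma)\wedge\Gamma_\theta$. The proof of Lemma 2 gives $\Sigma'(0)\cos j\theta=\frac{j-1}{2j}\cos j\theta$.

By (7), $\psi_O=\frac{1-q^2}8|\zeta|^2$ on the boundary of an ellipse when $\alpha=0$. This is Kirchhoff's solution. The ellipse $|\Gamma|^{-2}=\cosh2\tau-\sinh2\tau\cos2\theta$ thus has
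$$r=\tau\cos2\theta+\tau^2\cos4\theta+O(\tau^3),\qquad \Sigma(r)=\tfrac14r+O(\tau^3).$$
Hence $\frac12\Sigma''(0)[\cos2\theta,\cos2\theta]=(\frac14-\frac38)\cos4\theta=-\frac18\cos4\theta$.

In the second term of $G$ we may replace $O$ by the unit disc, at a cost $O(\alpha^5)$. Indeed the areas agree, $\int_O\xi\,dA=O(\alpha^3)$, and the symmetric difference has area $O(\alpha^2)$. The steady equation becomes
$$\Sigma(r_\alpha)-\tfrac12\log|1+\alpha\Gamma|+c_\alpha\operatorname{Re}\Gamma=O(\alpha^5).$$
Since $\operatorname{Re}\Gamma^2=(1+2r_\alpha)\cos2\theta$, this reads
$$U_\alpha\cos\theta+\sum_{j\ge2}\tfrac{j-1}{2j}r_j\cos j\theta+\tfrac{\alpha^2}4\cos2\theta-\tfrac{\alpha^3}6\cos3\theta+\big(-\tfrac18-\tfrac14+\tfrac18\big)\alpha^4\cos4\theta=O(\alpha^5).$$
Comparing coefficients proves Theorem A. ∎

### 3.3. Normal modes

Let $A=-i\partial_x(m+\mathcal G_{z_\alpha})$. In the basis $(e_j)$,
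$$A=\operatorname{diag}(d_j)+K,\qquad d_j=jm-\tfrac12\operatorname{sgn}j .$$
Here $K_{kj}$ is $k$ times the coefficient of $e^{i(kx-jy)}$ in $R_{z_\alpha}$. The matrix $K$ is real.

**Lemma 3.** For small $\alpha$ and all $j\ge2$ there are eigenpairs $Ab_j=\Omega_jb_j$, analytic in $\alpha$. The function $b_j$ has zero mean and real Fourier coefficients, and
$$\|b_j-e_j\|_{2,0}\le C|\alpha|^3e^{-j},\qquad \Omega_j=jm-\mu_j,\qquad \mu_j=\tfrac12-\tfrac32\delta_{j2}\alpha^4+O(\alpha^5).$$
The expansion of $\mu_j$ is uniform in $j$ and may be differentiated in $\alpha$.

*Proof.* By (3) and (8),
$$R_{z_\alpha}=-\alpha(\cos x+\cos y)+\alpha^2\big(2\cos x\cos y+\tfrac12\cos2x+\tfrac12\cos2y\big)+O(\alpha^3)$$
in $\mathcal A_{3,0}$. So $K=O(\alpha^2)$ on zero-mean functions in $\mathcal A_{2,0}$, and $\|Ke_j\|_{2,0}\le C|\alpha|^3e^{-j}$ for $j\ge2$.

Put $b_j=e_j+\beta$ with $\beta_0=\beta_j=0$. The eigenvalue equation is
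$$\Omega_j=d_j+(Kb_j)_j,\qquad \beta_k=\frac{(Kb_j)_k}{\Omega_j-d_k}\quad(k\ne j).$$
Since $|d_j-d_k|\ge\frac13$, this defines a contraction for $\beta$ in the unit ball of $\mathcal A_{2,0}$. This holds for complex $\alpha$ in a disc independent of $j$. It gives analyticity, the bound on $\beta$, and $\Omega_j=d_j+K_{jj}+O(\alpha^5)$.

It remains to find the coefficient of $e^{ij(x-y)}$ in (3), modulo $O(\alpha^5)$. We have
$$\log Qz_\alpha=(Qz_\alpha-1)-\tfrac12\alpha^4e^{-2i(x+y)}+O(\alpha^5).$$
The explicit terms contain only exponentials $e^{i(ax+by)}$ with $ab\ge0$, so they contribute nothing. The other term of (3) is
$$\sum_{n\ge1}\frac{(-\alpha)^n}n\operatorname{Re}\big(z_\alpha(x)+\bar z_\alpha(y)\big)^n .$$
By (8), the terms $n\le3$ contribute nothing when $j\ge2$. The term $n=4$ contributes $\frac32\alpha^4\cos2(x-y)$. Thus $K_{jj}=\frac32\delta_{j2}\alpha^4+O(\alpha^5)$, uniformly in $j$. Cauchy estimates justify differentiation. ∎

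Complete the family by
$$b_0=1,\qquad b_1=-i\partial_xz_\alpha,\qquad b_{-j}=\bar b_j,\qquad \Omega_0=\Omega_1=0,\qquad \Omega_{-j}=-\Omega_j,$$
and define $Be_j=b_j$. The operator $B$ is real and preserves means and parity. The norm of $B-I:L^2(\mathbb T)\to\mathcal A_{2,0}$ is $O(\alpha^2)$. Since $B^{-1}=I-(B-I)B^{-1}$, the operators $B^{\pm1}$ are bounded on every $H^s$, $s\ge0$, and on $\mathcal A_{\sigma,k}$ for $\sigma\le1$. Finally,
$$B^{-1}AB=\operatorname{diag}(\Omega_j)+Z,\tag{10}$$
where $Ze_j=0$ for $|j|\ge2$, and $\|Ze_j\|_{1,2}=O(\alpha)$ for $|j|\le1$.

The *divisors* of the problem are
$$\omega\ell+mj\quad\big((\ell,j)\ne0\big),\qquad\quad \omega\ell+\Omega_j\quad\big(|j|\ge2,\ (\ell,j)\ne\pm(-1,J)\big).\tag{11}$$

**Lemma 4.** There is $\alpha_0>0$ such that the following holds for $0<\alpha<\alpha_0$ and all $J\ge2$.

1. For $\omega=\Omega_J$, the divisors with $|\ell|\le2$ have modulus at least $\alpha^4/4$.
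2. If $f=jm$ with $j\ge1$, or $f=\Omega_j$ with $j\ge2J$, then $|f'\Omega_J-f\Omega_J'|\ge j\alpha^3/2$.

*Proof.* (1) Each such divisor equals $(\ell J+j)m+k/2+O(\alpha^4)$ for an integer $|k|\le3$. So its modulus is at least $\frac13$ unless it vanishes at $\alpha=0$. Up to sign, those that vanish at $\alpha=0$ are
$$|\ell|\big((J-1)m-\Omega_J\big)=|\ell|(1-\tfrac32\delta_{J2})\alpha^4+O(\alpha^5),\qquad |\ell|=1,2,$$
and
$$\Omega_{2J-1}-2\Omega_J=(1-3\delta_{J2})\alpha^4+O(\alpha^5).$$
The remainders are uniform in $J$.

(2) For $f=jm-\mu$,
$$f'\Omega_J-f\Omega_J'=j(m\mu_J'-m'\mu_J)-J(m\mu'-m'\mu)+\mu'\mu_J-\mu\mu_J' .$$
Up to an error $O(j\alpha^4)$ that is uniform in $J$, this equals:

- $(2-3\delta_{J2})j\alpha^3$ if $\mu=0$;
- $2(j-J)\alpha^3$ if $\mu=\mu_j$ and $J\ge3$;
- $-(j+1)\alpha^3$ if $\mu=\mu_j$ and $J=2$.

Each has modulus at least $j\alpha^3$. ∎

## 4. The linearized problem

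Fix $J,\alpha_1,\alpha_2$. Constants may now depend on them, but all smallness conditions on $\alpha_0$ remain independent of them. Set
$$m=m(\alpha),\qquad \omega=\Omega_J(\alpha)+\nu,\qquad p=(\alpha,\nu)\in\mathcal P:=[\alpha_1,\alpha_2]\times[-\alpha_1^4/16,\alpha_1^4/16].$$
On $\mathcal P$ we have $\omega\ge\frac13$, and the divisors with $|\ell|\le2$ have modulus at least $\alpha_1^4/8$. Let $\mathcal P_\gamma$ be the closed subset on which every divisor with $j\ne0$ has modulus at least $\gamma/j^2$.

Choose
$$H=\operatorname{Re}\big(e^{-i\varphi}g(\arg\zeta)\big),\qquad g(\Theta_\alpha(x))=\sum_{k\ne0}\frac{(b_J)_k}k\,e_k ,$$
and let $b_*=\operatorname{Re}(e^{-i\varphi}b_J)$. Then
$$\partial_x[H(z_\alpha)]=\operatorname{Re}(ie^{-i\varphi}b_J),\qquad \kappa:=\langle H(z_\alpha)b_*\rangle=\frac12\sum_{k\ne0}\frac{(b_J)_k^2}k\ge\frac1{4J}.$$
The last inequality follows from Lemma 3.

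Our unknown is $u=(z-z_\alpha,\ c-c_\alpha,\ \lambda)$, and we shall solve
$$\mathcal F(u;p):=\big(F,\ N_1-\tfrac12,\ N_H/\kappa\big)=\varepsilon\mathbf e,\qquad \mathbf e=(0,0,1).\tag{12}$$
Note that $\mathcal F(0;p)=0$. We do not prescribe the horizontal position of the patch. This freedom is what allows us to keep $m$ fixed.

The function $H(\varphi,z_\alpha(x)+v)$ is real-analytic in $(\alpha,\varphi,x,v)$ near $v=0$. By Cauchy estimates there is $\sigma_*\in(0,\frac16]$ such that its Taylor coefficients in $(v,\bar v)$ grow at most geometrically in $\mathcal A_{6\sigma_*,4}$. Together with Lemma 1, this shows that $\mathcal F$ is analytic in $(u,p)$, from a fixed ball for $\|\cdot\|_{\sigma,1}$ to the norm $\|\cdot\|_{\sigma,0}$. The bounds are uniform for $0\le\sigma\le6\sigma_*$.

Let $\Lambda(u)$ be $\mathcal F'(u)$ with the term in braces in (5) omitted. Thus $\Lambda(u)=\mathcal F'(u)$ whenever $F=0$.

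**Proposition 5.** Let $\gamma$ be small, $p\in\mathcal P_\gamma$, $\sigma_*\le\sigma\le6\sigma_*$ and $\|u\|_{\sigma,4}\le\gamma^2$. If $\|f\|_{\sigma,0}<\infty$, then $\Lambda(u)\hat u=f$ has exactly one smooth solution with $b\in\mathcal A_{\sigma,0}$. It satisfies
$$\|\hat u\|_{\sigma-\delta,4}\le C\gamma^{-2}\delta^{-9}\|f\|_{\sigma,0}\qquad(0<\delta\le\sigma_*).\tag{13}$$
If $u=0$ and $f$ has only time frequencies $|\ell|\le2$, the same holds for all $p\in\mathcal P$, without the factor $\gamma^{-2}$.

*Proof.* Write $f=(f_tz_x+f_n\mathbf n,f_1,f_2)$. The equation is equivalent to
$$\mathcal L(u)w:=\big(Lw,\ \langle Tw\rangle,\ \langle b\rangle,\ \langle H(z)b\rangle/\kappa\big)=(f_n,\langle f_t\rangle,f_1,f_2),\qquad Da=f_t-Tw.\tag{14}$$
On the target of $\mathcal L$ use the norm $|\cdot|_\sigma$, obtained from $\|\cdot\|_{\sigma,0}$ by adding $\|\partial_x^2f_n\|_{\sigma,0}$. We first show that $\mathcal L(0)$ is uniquely solvable, with
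$$\|w\|_{\sigma,0}\le C\gamma^{-1}|\mathcal L(0)w|_\sigma .\tag{15}$$
This problem splits according to the time frequency $\ell$.

*Frequency $\ell=0$.* The unknowns are $b(x)$ and $\hat c$, and the data are $Lw$, $\langle b\rangle$ and $\langle Tw\rangle$. The map
$$(b,\hat c)\mapsto(Lw,\langle b\rangle,\langle b\cos x\rangle),$$
from the norm $\|\cdot\|_{\sigma,1}$ to $\|\cdot\|_{\sigma,0}$, is an $O(\alpha)$ perturbation of the isomorphism given by (6). So $(Lw,\langle b\rangle)$ has a bounded right inverse and a one-dimensional kernel. It suffices to show that $\langle Tw\rangle$ does not vanish on this kernel.

For $\tilde\alpha$ near $\alpha$, the curve $z_{\tilde\alpha}+\frac1{2\tilde\alpha}-\frac1{2\alpha}$ is the steady dipole with parameter $\tilde\alpha$, seen from the point $\frac1{2\alpha}$. It encloses area $\pi$ and solves (4) with parameter $\alpha$, speed $c_{\tilde\alpha}$ and frequency $m(\tilde\alpha)$. Differentiating at $\tilde\alpha=\alpha$ gives a bounded variation with
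$$\hat F=-m'(\alpha)\,\partial_xz_\alpha,\qquad \langle b\rangle=0 .$$
By (5), it has $Lw=0$ and $\langle Tw\rangle=-m'(\alpha)$. By (9), this is at least $\alpha_1^3$.

*Frequencies $\pm\ell$, with $\ell\ge1$.* Write the corresponding parts of $b$ and $f_n$ as $\operatorname{Re}(e^{-i\ell\varphi}B\beta)$ and $\operatorname{Re}(ie^{-i\ell\varphi}B\phi)$. By parity, $\beta$ and $\phi$ have real Fourier coefficients. By (10), the equations are
$$(\Omega_j-\ell\omega)\beta_j+(Z\beta)_j+\delta_{\ell1}\delta_{jJ}\hat\lambda=\phi_j .$$
The three equations with $|j|\le1$ form a closed system with matrix $-\ell\omega I+O(\alpha)$, whose inverse is bounded. They determine $Z\beta$.

Every remaining $\beta_j$ is found by dividing by a divisor (11), except $\beta_J$ when $\ell=1$. That coefficient is determined by $\langle H(z_\alpha)b\rangle/\kappa=f_2$, where it appears with factor $1$. The equation with $(\ell,j)=(1,J)$ then determines $\hat\lambda$. Summing over $\ell$ proves (15).

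*Perturbation.* In $\mathcal L(u)-\mathcal L(0)$, the operator $D$ and the singular part of $\mathcal G_z$ cancel. The first component is
$$\partial_x\Big(\langle(R_z-R_{z_\alpha})\,b(y)\rangle_y+\hat c\operatorname{Re}(z-z_\alpha)+\hat\lambda\big(H(z)-H(z_\alpha)\big)\Big).$$
Derivatives in $x$ do not fall on $b$, and $\|R_z-R_{z_\alpha}\|_{\sigma,3}\le C\|u\|_{\sigma,4}$ by Lemma 1. The scalar components are bounded by $C\|u\|_{\sigma,4}\|w\|_{0,1}$, and $\|w\|_{0,1}\le C\|w\|_{\sigma,0}$. Hence
$$|(\mathcal L(u)-\mathcal L(0))w|_\sigma\le C\gamma^2\|w\|_{\sigma,0}.$$
By (15) and a Neumann series, the first equation in (14) has a unique solution, and $\|w\|_{\sigma,0}\le C\gamma^{-1}\|f\|_{\sigma,2}$ when the right side is finite. For $f\in\mathcal A_{\sigma,0}$ we apply this on the slightly smaller strips. The argument is valid for all widths at least $\sigma_*/2$, and the solutions agree by uniqueness. Accordingly, the condition $b\in\mathcal A_{\sigma,0}$ in the statement is understood as $b\in\mathcal A_{\sigma',0}$ for every $\sigma'<\sigma$.

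The function $f_t-Tw$ is even and has zero mean. So $Da=f_t-Tw$ has a unique odd solution, at the cost of a factor $C\gamma^{-1}$ and two derivatives. In total we lose two derivatives for $w$, one for $T$ and two for $a$, and we ask for four more in (13). Now (2) gives (13).

For the last assertion, only divisors with $|\ell|\le2$ are used. ∎

## 5. Newton's method

From now on $\gamma=\varepsilon^{1/3}$. For $p\in\mathcal P$ define
$$u_1=\Lambda(0)^{-1}\mathbf e,\qquad u_2=-\tfrac12\Lambda(0)^{-1}\mathcal F''(0)[u_1,u_1].$$
Explicitly, $u_1$ is given by
$$w=(b,\hat c,\hat\lambda)=(b_*,0,\nu),\qquad a=-D^{-1}Tw.\tag{16}$$
Only the time frequencies $\pm1$ occur here, and $|\partial_p(mj\pm\omega)^{-1}|\le C(1+|j|)$. So $u_1$ is a $C^1$ function of $p\in\mathcal P$ for the norm $\|\cdot\|_{5\sigma_*,4}$.

The term $\mathcal F''(0)[u_1,u_1]$ has only the time frequencies $0,\pm2$. Hence $\|u_2\|_{4\sigma_*,4}\le C$.

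**Proposition 6.** For small $\varepsilon$ and $p\in\mathcal P_\gamma$, equation (12) has a solution $u=\varepsilon u_1(p)+v(p)$ with
$$\|v(p)\|_{3\sigma_*,4}\le C\varepsilon^2,\qquad \|v(p)-v(p')\|_{\sigma_*,4}\le C\gamma^{-2}\varepsilon^2|p-p'| .$$

*Proof. Existence.* Put $\sigma_n=(3+2^{-n})\sigma_*$ and
$$u^0=\varepsilon u_1+\varepsilon^2u_2,\qquad u^{n+1}=u^n-\Lambda(u^n)^{-1}\big(\mathcal F(u^n)-\varepsilon\mathbf e\big).$$
Let $E_n=\|\mathcal F(u^n)-\varepsilon\mathbf e\|_{\sigma_n,0}$. Then $E_0\le C\varepsilon^3$. As long as $\|u^n\|_{\sigma_n,4}\le\gamma^2$, Proposition 5 gives
$$\Delta_n:=\|u^{n+1}-u^n\|_{\sigma_{n+1},4}\le C\gamma^{-2}2^{9n}E_n .$$
The new error consists of the term in braces in (5) and a quadratic Taylor remainder. Therefore
$$E_{n+1}\le C2^nE_n\Delta_n+C\Delta_n^2\le C_1\gamma^{-4}2^{18n}E_n^2 .$$
For small $\varepsilon$ we have $C_1\gamma^{-4}E_0\le2^{-18}$. By induction,
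$$E_n\le2^{-18n}E_0,\qquad \sum_{k\le n}\Delta_k\le C\gamma^{-2}E_0\le C\varepsilon^{7/3}.$$
In particular $\|u^{n+1}\|_{\sigma_{n+1},4}\le C\varepsilon\le\gamma^2$, so the iteration continues. It converges in $\|\cdot\|_{3\sigma_*,4}$ to a solution satisfying the first bound.

*Lipschitz dependence.* Write $\mathcal F(u;p)=\mathcal F'(0;p)u+\mathcal N(u;p)$, where $\mathcal N$ vanishes to second order at $u=0$. Set
$$\Phi(v;p):=\mathcal F(\varepsilon u_1(p)+v;p)-\varepsilon\mathbf e=\mathcal F'(0;p)v+\mathcal N(\varepsilon u_1(p)+v;p).$$
The second expression shows that $\|\partial_p\Phi\|_{2\sigma_*,0}\le C\varepsilon^2$ on the whole rectangle $\mathcal P$, whenever $\|v\|_{3\sigma_*,4}\le C\varepsilon^2$.

Let $p,p'\in\mathcal P_\gamma$ and $d=v(p')-v(p)$. Subtract the equations $\Phi(v(p');p')=0$ and $\Phi(v(p);p)=0$. At the exact solution $u(p)$ we have $\mathcal F'=\Lambda$, so
$$\|\Lambda(u(p))d\|_{2\sigma_*,0}\le C\varepsilon^2|p-p'|+C\|d\|_{2\sigma_*,4}^2 .$$
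By (2), $\|d\|^2_{2\sigma_*,4}\le C\varepsilon^2\|d\|_{\sigma_*,4}$. Proposition 5, including its uniqueness statement, gives
$$\|d\|_{\sigma_*,4}\le C\gamma^{-2}\varepsilon^2\big(|p-p'|+\|d\|_{\sigma_*,4}\big).$$
The last term is absorbed into the left side. ∎

## 6. Removing the external force

By (16) and Proposition 6, the last component of the solution is
$$\lambda(p)=\varepsilon\big(\nu-\chi(p)\big),\qquad |\chi|\le C\varepsilon,\qquad \operatorname{Lip}\chi\le C\gamma^{-2}\varepsilon=C\gamma .$$
Extend $\chi$ from $\mathcal P_\gamma$ to $\mathcal P$ with the same bounds. For example, take $\inf_{p'\in\mathcal P_\gamma}(\chi(p')+C\gamma|p-p'|)$ and truncate it at $\pm C\varepsilon$.

By contraction, the equation $\nu=\chi(\alpha,\nu)$ has a solution $\nu_\varepsilon(\alpha)$ on $[\alpha_1,\alpha_2]$, with $|\nu_\varepsilon|\le C\varepsilon$ and $\operatorname{Lip}\nu_\varepsilon\le C\gamma$. Define
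$$\omega_\varepsilon=\Omega_J+\nu_\varepsilon,\qquad C_\varepsilon=\{\alpha:(\alpha,\nu_\varepsilon(\alpha))\in\mathcal P_\gamma\}.$$
For $\alpha\in C_\varepsilon$ we have solved (12) with $\omega=\omega_\varepsilon(\alpha)$ and $\lambda=0$.

We now estimate the measure. If $\alpha\notin C_\varepsilon$, some divisor with $j\ne0$ has modulus less than $\gamma/j^2$. We may assume $j\ge1$. For small $\gamma$ we must have $\ell\le-3$. In the second family in (11) this forces $j\ge2J$, because $\Omega_j\le2\Omega_J+O(\alpha^4)$ for $j<2J$. So, for one of the functions $f$ in Lemma 4(2),
$$\operatorname{dist}\big(f(\alpha)/\omega_\varepsilon(\alpha),\mathbb Z\big)<3\gamma j^{-2}.\tag{17}$$

By Lemma 4(2), $C^{-1}j\le|(f/\Omega_J)'|\le Cj$ on $[\alpha_1,\alpha_2]$. The difference $f/\omega_\varepsilon-f/\Omega_J$ has Lipschitz constant at most $Cj\gamma$. For small $\varepsilon$, all difference quotients of $f/\omega_\varepsilon$ therefore have modulus between $C^{-1}j$ and $Cj$.

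Hence at most $Cj$ integers occur in (17), and each excludes a set of measure at most $C\gamma j^{-3}$. Summing,
$$\big|[\alpha_1,\alpha_2]\setminus C_\varepsilon\big|\le C\gamma\sum_{j\ge1}j^{-2}\le C\varepsilon^{1/3}.$$

The set $C_\varepsilon$ is closed. It has no interior, because $m/\omega_\varepsilon$ is continuous, strictly monotone, and irrational on $C_\varepsilon$.

## 7. Return to polar coordinates

Let $\alpha\in C_\varepsilon$. By (4) with $\lambda=0$, the points $z(\omega t,x+mt)$ move with the fluid velocity in the frame of speed $c$. So $O(\omega t)$ is a periodic patch solution. Its area is conserved, and equals $\pi$ because $N_1=\frac12$. By (16) and Proposition 6,
$$z=z_\alpha+\varepsilon\tilde z,\qquad \tilde z\wedge\partial_xz_\alpha=B\cos(Jx-\varphi)+O(\varepsilon),\qquad c=c_\alpha+O(\varepsilon^2),\tag{18}$$
with $\tilde z$ bounded in $\mathcal A_{3\sigma_*,4}$. It remains to write this solution in the form of Theorem B.

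**The operators $M_\alpha$.** Define $S$ by
$$(Sb)(\Theta_\alpha(x))\,\Theta_\alpha'(x)=b(x).$$
It preserves means and parity, and is invertible on every $H^s$. Swept area does not depend on the parametrization. So a variation of $z_\alpha$ with normal component $b$ changes $r_\alpha$ by $Sb$.

In particular, vertical translation corresponds to
$$h_0=S(i\wedge\partial_xz_\alpha)=SB\sin x=\sin\theta+O(\alpha^2).$$
Put
$$\Pi h=h-\frac{\langle h\sin\theta\rangle_\theta}{\langle h_0\sin\theta\rangle_\theta}\,h_0,\qquad M_\alpha=\Pi SB\big|_{H^s_\circ}.$$

The operator $SB$ is an automorphism of the space of $H^s$ functions with zero spatial mean. It maps the subspace $\{f(\varphi)\sin\theta\}$ onto $\{f(\varphi)h_0\}$, so it induces an isomorphism between the two quotients. The space $H^s_\circ$ is a complement of both subspaces, and $M_\alpha$ is this induced isomorphism.

The operator $M_\alpha$ is independent of $J$ and of time, it preserves parity, and $M_0=I$. Since $B$ and $\Theta_\alpha$ are analytic in $\alpha$, the function $M_\alpha h$ is smooth in $(\alpha,\varphi,\theta)$ for every smooth $h$.

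**The expansion.** Let $\mathfrak r(\tau,\eta;\varphi,\theta)$ be the polar function $r$ of the curve $z_\alpha+\tau\tilde z(\varphi,\cdot)+i\eta$. By the analytic inverse function theorem, it is holomorphic and bounded for $(\tau,\eta)$ in a fixed bidisc and $(\varphi,\theta)$ in a fixed strip. Moreover,
$$\mathfrak r=r_\alpha+\tau S(\tilde z\wedge\partial_xz_\alpha)+\eta h_0+O(|\tau|^2+|\eta|^2).$$

The implicit function theorem solves $\langle\mathfrak r\sin\theta\rangle_\theta=0$ for $\eta=\eta(\tau,\varphi)=O(\tau)$, again with uniform analytic bounds. By symmetry and uniqueness, $\eta$ is odd in $\varphi$. Take $\tau=\varepsilon$. By (18),
$$r:=\mathfrak r(\varepsilon,\eta(\varepsilon,\varphi);\varphi,\theta)=r_\alpha+\varepsilon M_\alpha[\cos(J\,\cdot\,-\varphi)]+\varepsilon^2P,$$
where $P$ is even, holomorphic and uniformly bounded in a fixed strip. The area is $\pi$ and the first sine mode of $r$ vanishes, so $P\in H^s_\circ$ for all $s$.

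Shifting the shape by $i\eta$ is compensated by shifting the frame by $-i\eta$. Thus $r(\omega t,\theta)$ solves (1) with
$$U(t)=c-\tfrac\alpha2+\omega\,\partial_\varphi\eta(\varepsilon,\omega t)=U_\alpha+\varepsilon W(\omega t),$$
where $W$ is even, holomorphic and uniformly bounded in a fixed strip. Finally $\omega=\Omega_J+O(\varepsilon)$, and the expansion of $\Omega_J$ follows from (9) and Lemma 3. This proves Theorem B. ∎
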